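\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\al}{\alpha}
\newcommand{\va}{\varepsilon}
\newcommand{\lda}{\lambda}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}

\title{\textbf{A M\"obius invariant sharp Sobolev trace inequality involving the mean curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Xiong proved a sharp Sobolev trace inequality involving the mean curvature in dimensions $n\ge5$, with a remainder $A(\om)\|u\|^2_{L^r(\pa\om)}$ whose dependence on the domain is not specified. We show that in every dimension $n\ge3$ the remainder can be replaced by $C(n)\|au\|^2_{L^r(\pa\om)}$, where $a$ is the difference between the interior and exterior ball curvatures of the boundary. The resulting inequality is M\"obius invariant, its constant depends only on the dimension, and its remainder vanishes on balls. We also obtain a version with a dimensional constant on Riemannian manifolds.
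\end{abstract}

\section{Introduction}

Let $n\ge3$, let $\omega_n$ be the area of the unit sphere in $\R^n$, and set
\[
q=\frac{2(n-1)}{n-2},\qquad r=q'=\frac{2(n-1)}{n},\qquad S=\frac{2}{n-2}\,\omega_n^{-1/(n-1)}.
\]
For a smooth open set $\om\subset\R^n$ with outer unit normal $\nu$ and mean curvature $h$ (so that $h=1$ for the unit ball), write
\[
E(u)=\int_\om|\nabla u|^2\ud x+\frac{n-2}{2}\int_{\pa\om}hu^2\ud s .
\]
Escobar \cite{E88} and Beckner \cite{Be} showed that $S$ is the best constant in the trace inequality on the half space. An equivalent form of their theorem is
\begin{equation}\label{eq:ball}
\|u\|^2_{L^q(\pa B_1)}\le S\,E(u)\qquad\forall\,u\in H^1(B_1),
\end{equation}
with equality exactly for the functions obtained from constants by M\"obius transformations of $B_1$.

On other domains a remainder is needed. Sharp trace inequalities with a boundary $L^2$ term are due to Adimurthi--Yadava \cite{AY} and Li--Zhu \cite{LZ}. Jin and Xiong \cite{JX} identified the role of the mean curvature: for $n\ge5$ and every bounded smooth domain,
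\begin{equation}\label{eq:JX}
\|u\|^2_{L^q(\pa\om)}\le S\,E(u)+A(\om)\|u\|^2_{L^r(\pa\om)}\qquad\forall\,u\in H^1(\om),
\end{equation}
and the same is true on compact Riemannian manifolds with boundary. Their proof is a blow-up analysis on a fixed domain and does not estimate $A(\om)$. Moreover, the remainder in \eqref{eq:JX} lacks the M\"obius invariance of the other two terms.

In this paper we find an invariant remainder which works for all domains at once. For distinct $x,y\in\pa\om$ let
\[
k(x,y)=\frac{2\,(x-y)\cdot\nu(x)}{|x-y|^2},\qquad \overline k(x)=\sup_y k(x,y),\qquad \underline k(x)=\inf_y k(x,y).
\]
Thus $k(x,y)$ is the curvature of the sphere through $y$ that is tangent to $\pa\om$ at $x$. The functions $\overline k$ and $\underline k$ are the interior and exterior ball curvatures of Andrews--Langford--McCoy \cite{ALM}. Put
\[
a(x)=\overline k(x)-\underline k(x).
\]
Our main result is the following.

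\begin{thm}\label{thm:main}
Let $n\ge3$. There is a constant $C(n)$, depending only on $n$, such that for every bounded smooth open set $\om\subset\R^n$ and every $u\in H^1(\om)$,
\begin{equation}\label{eq:main}
\Big(\int_{\pa\om}|u|^q\ud s\Big)^{2/q}\le S\Big(\int_\om|\nabla u|^2\ud x+\frac{n-2}{2}\int_{\pa\om}hu^2\ud s\Big)+C(n)\Big(\int_{\pa\om}|au|^r\ud s\Big)^{2/r}.
\end{equation}
\end{thm}

All three terms of \eqref{eq:main} are M\"obius invariant. For a ball $a\equiv0$, and we recover \eqref{eq:ball}. In general, \eqref{eq:JX} follows for all $n\ge3$ with $A(\om)=C(n)\max a^2$. In particular, if $\om$ has interior and exterior tangent balls of radius $\rho$ at every boundary point, one can take $A(\om)=4C(n)\rho^{-2}$, whatever its size and topology.

Escobar's constant $Q(\om)=\inf E(u)/\|u\|^2_{L^q(\pa\om)}$ satisfies $Q(\om)\le1/S$, see \cite{E92}. Since $\frac1r-\frac1q=\frac1{n-1}$, H\"older's inequality gives a bound in the other direction.

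\begin{cor}\label{cor:Q}
Every bounded smooth open set $\om\subset\R^n$, $n\ge3$, satisfies
\[
1-S\,Q(\om)\le C(n)\|a\|^2_{L^{n-1}(\pa\om)}.
\]
\end{cor}

There is also a Riemannian version. Let $(N,g)$ be a complete $n$-dimensional manifold without boundary such that, for some $K>0$,
\begin{equation}\label{eq:geom}
\operatorname{inj}(N)\ge K^{-1},\qquad |\mathrm{Rm}|\le K^2,\qquad|\nabla\mathrm{Rm}|\le K^3 .
\end{equation}
For a compact smooth domain $M\subset N$ and $x\in\pa M$, define
\[
\kappa_g(x)=K+\sup\Big\{\frac{2\,|g(\exp_x^{-1}y,\nu(x))|}{d(x,y)^2}:\ y\in\pa M,\ 0<d(x,y)<K^{-1}\Big\},
\]
and let $E_g(u)=\int_M|\nabla_gu|^2\ud v_g+\frac{n-2}2\int_{\pa M}h_gu^2\ud s_g$.

\begin{thm}\label{thm:riem}
Let $n\ge3$. There is a constant $C(n)$ such that for all $N,K,M$ as above and all $u\in H^1(M)$,
\[
\|u\|^2_{L^q(\pa M)}\le S\,E_g(u)+C(n)\Big(\|\kappa_gu\|^2_{L^r(\pa M)}+K^2\|u\|^2_{L^2(M)}\Big).
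\]
In particular, on every smooth compact Riemannian manifold $(M,g)$ with boundary of dimension $n\ge3$,
\begin{equation}\label{eq:JXM}
\|u\|^2_{L^q(\pa M)}\le S\,E_g(u)+A(M,g)\|u\|^2_{L^r(\pa M)}\qquad\forall\,u\in H^1(M).
\end{equation}
\end{thm}

The remainder in \eqref{eq:main} is sharp in several respects.
\begin{itemize}
\item \emph{Its order is optimal.} Let $\om_t=\{|x|<1+tY(x/|x|)\}$, with $Y\ne0$ a spherical harmonic of degree two. Then $\max a=O(t)$, while $1-SQ(\om_t)\ge ct^2$ for small $t$ by Mukherjee--Sarkar \cite[Section 2]{MS}. So the remainder cannot be replaced by $C\|au\|_{L^r}^{p}\|u\|_{L^q}^{2-p}$ with $p>2$. Dilating $\om_t$ shows that no Lebesgue exponent other than $r$ is possible.
\item \emph{The weight has to be nonlocal.} Take a smooth bounded convex domain which coincides with the slab $\{0<x_n<d\}$ in $\{|x'|<2\}$, and let $u=f(x')$, with a fixed $f\not\equiv0$ supported in $\{|x'|<1\}$. Then $E(u)=d\int|\nabla f|^2\to0$ as $d\to0$, while $\|u\|_{L^q(\pa\om)}$ does not change. So $a$ cannot be replaced by a weight vanishing on the flat faces, such as the norm of the trace-free second fundamental form or $h-\underline k$, even with a constant depending on $\om$.
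\end{itemize}
We do not know whether the smaller invariant weight $\overline k-h$ is admissible. Our proof does not give a numerical value for $C(n)$.

An analogue of \eqref{eq:JXM} on closed manifolds, involving the scalar curvature, was proved by Li--Ricciardi \cite{LR}. An analogue for the embedding into $L^{2n/(n-2)}(M)$ was proved by Tang--Xiong--Zhou \cite{TXZ} for $n\ge7$. The constants in both depend on the manifold. For the classical sharp Sobolev inequality, a second constant depending only on bounds like \eqref{eq:geom} goes back to Hebey--Vaugon \cite{HV}. The closest result to Corollary \ref{cor:Q} that we know is in \cite{MS}, where the deficit is shown to be $O(t^2)$ along a fixed smooth deformation of the ball.

As in \cite{JX}, we argue by contradiction with a penalized functional. Here the domain varies, and its boundary may have many sheets and very large area and curvature where $u$ is small. Uniform elliptic estimates are therefore not available. We first use concentration-compactness, in the spirit of Lions \cite{Lions}, to reach a domain whose boundary lies in a thin spherical shell and a function with small Dirichlet energy. The main step is to show that, apart from a negligible set, this boundary is a Lipschitz graph on which the first order contribution of the mean curvature cancels. We then conclude with a spectral gap, as in Bianchi--Egnell \cite{BE}. The passage to manifolds uses the localization and weighted test function arguments of \cite{HV} and Druet \cite{D}.

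\section{Preliminaries}

We write $\Sigma=\pa\om$, $\Sp=\pa B_1$, $\hat x=x/|x|$ and $2^*=\frac{2n}{n-2}$. We abbreviate $\|u\|_p=\|u\|_{L^p(\Sigma)}$ and $\|\nabla u\|=\|\nabla u\|_{L^2(\om)}$, and $|Z|$ is the area of a subset $Z$ of $\Sigma$ or $\Sp$. The constants $C,c>0$ depend only on $n$ unless stated otherwise.

We first allow $\om$ to be unbounded. Let $\kappa=\max\{|\overline k|,|\underline k|\}$. The principal curvatures at $x$ are limits of $k(x,y)$ as $y\to x$. Hence they, and $h$, lie in $[\underline k,\overline k]$. We have $a\le2\kappa$. If $\Sigma$ is unbounded, then $\underline k\le0\le\overline k$, so that $\kappa\le a$.

If $\rho>0$ and $\rho\kappa(x)\le1$, the ball $B_\rho(x-\rho\nu(x))$ lies in $\om$ and the ball $B_\rho(x+\rho\nu(x))$ lies outside $\overline\om$. For the first assertion $\rho\overline k(x)\le1$ is enough. Take such radii $\rho$ at $x$ and $\rho'$ at $y$. The interior ball at one point misses the exterior ball at the other, that is,
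\[
|x-y\pm(\rho\nu(x)+\rho'\nu(y))|^2\ge(\rho+\rho')^2 .
\]
Adding these two inequalities gives
\begin{equation}\label{eq:normal}
|\nu(x)-\nu(y)|^2\le\kappa(x)\kappa(y)|x-y|^2 .
\end{equation}
Next, the map $(x,t)\mapsto x-t\nu(x)$ is injective on $\{t>0,\ 2t\kappa(x)\le1\}$, because $x$ is the unique point of $\Sigma$ nearest to the image. Its Jacobian there is at least $2^{1-n}$. So if $Z\subset\Sigma$, $2\kappa l\le1$ on $Z$, and $f\ge0$, then
\begin{equation}\label{eq:hair}
\int_Z\int_0^{l(x)}f(x-t\nu(x))\ud t\ud s\le2^{n-1}\int_\om f\ud x .
\end{equation}

A M\"obius transformation $T$ with conformal factor $|T'|$ acts by $\tilde\om=T\om$ and $\tilde u\circ T=|T'|^{-(n-2)/2}u$. We have
\[
|T'(x)|\,\tilde k(Tx,Ty)=k(x,y)+\pa_\nu\log|T'|(x).
\]
This is clear for similarities. For $Tx=x/|x|^2$, it follows from $|Tx-Ty|=|x-y|/(|x||y|)$ and $\tilde\nu=\nu-2(\nu\cdot\hat x)\hat x$. Hence $h$ obeys the same rule, and $|T'|\,\tilde a\circ T=a$. Since $|T'|^{(n-2)/2}$ is harmonic, it follows that $E(u)$, $\|u\|_q$ and $\|au\|_r$ are invariant. This applies when the pole of $T$ lies outside $\overline\om$, and also when it lies on $\Sigma$ and $u$ vanishes near it.

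\begin{lem}\label{lem:rough}
For every smooth open set $\om$ and every $u\in H^1(\om)$ with bounded support,
\begin{align}
\|u\|_{L^{2^*}(\om)}&\le C(\|\nabla u\|+\|u\|_q),\label{eq:mazya}\\
\|u\|_q&\le C(\|\nabla u\|+\|\kappa u\|_r).\label{eq:rough}
\end{align}
\end{lem}

\begin{proof}
We may assume that $u$ is nonnegative and Lipschitz. Inequality \eqref{eq:mazya} is classical, see Maz'ya \cite{Ma}: the $L^1$ Sobolev inequality for $u^q\chi_\om\in BV(\R^n)$ gives $\|u\|_{L^{2^*}}^q\le C(\|u\|_{L^{2^*}}^{q-1}\|\nabla u\|+\|u\|_q^q)$.

For \eqref{eq:rough}, assume $\|u\|_q=1$ and $\|\nabla u\|\le1$. On $\Sigma\cap\{u>0\}$ put $l=Lu^{-2/(n-2)}$, with $L$ large. Where $2\kappa l>1$, we have $u^q\le(2L\kappa u)^r$. At any other point $x$, consider the inner normal segment of length $l(x)$. If $u\ge u(x)/2$ on it, the integral of $u^{2^*}$ over it is at least $cLu(x)^q$. If not, the integral of $|\nabla u|^2$ over it is at least $u(x)^q/(4L)$. By \eqref{eq:hair} and \eqref{eq:mazya},
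\[
1\le(2L)^r\|\kappa u\|_r^r+CL\|\nabla u\|^2+C/L .
\]
Choosing $L=2C$ gives $\|\nabla u\|+\|\kappa u\|_r\ge c$.
\end{proof}

\begin{lem}\label{lem:scale}
Let $u\ge0$ be as in Lemma \ref{lem:rough}, with $\|u\|_q\ge C_0^{-1}$ and $\|\nabla u\|+\|\kappa u\|_r\le C_0$. Then there are $\mu>0$ and $Z\subset\Sigma$ such that
\[
\operatorname{diam}Z\le2\mu,\qquad|Z|\ge c\mu^{n-1},\qquad u\ge\mu^{-(n-2)/2}\ \text{ on }Z,
\]
where $c>0$ depends only on $n$ and $C_0$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $C_0$. Let $f_i=\min\{(u-2^i)_+,2^i\}$, $i\in\mathbb Z$. Then $u=\sum f_i$, the gradients $\nabla f_i$ have disjoint supports, and $u^q\le4^q\sum f_i^q$. Since $1<r<2$, we have $\sum\|\kappa f_i\|_r^2\le\|\kappa u\|_r^2$. By \eqref{eq:rough}, $\sum\|f_i\|_q^2\le C$, whereas $\sum\|f_i\|_q^q\ge c$. As $q>2$, some $f=f_i$ has $\|f\|_q\ge c$.

Define $\mu$ by $\mu^{-(n-2)/2}=2^i$, and dilate so that $\mu=1$. Then $\int_\om f^2\le\int_\om u^{2^*}\le C$. Let $\{\phi_j\}$ be a partition of unity subordinate to unit balls, with bounded overlap and bounded gradients. As before, $\sum\|\phi_jf\|_q^2\le C$ and $\sum\|\phi_jf\|_q^q\ge c$, so $\|\phi_jf\|_q\ge c$ for some $j$. Take $Z=\Sigma\cap\{\phi_jf>0\}$.
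\end{proof}

\begin{lem}\label{lem:shell}
Suppose that $B_1\subset\om\subset B_{1+t}$ with $0<t\le1$, and let $b=a+t$. Then for all distinct $x,y\in\Sigma$,
\[
|k(x,y)-1|+|\nu(x)-\hat x|\le Cb(x).
\]
In particular, $|h-1|\le Cb$ and $\kappa\le1+Cb$.
\end{lem}

\begin{proof}
Let $X=\nu(x)-(\nu(x)\cdot\hat x)\hat x$. For $z\in\Sigma$ with $\hat z\cdot\hat x\le0$,
\[
k(x,z)=\nu(x)\cdot\hat x-\frac{X\cdot\hat z}{1-\hat x\cdot\hat z}+O(t).
\]
Every ray from the origin meets $\Sigma$. Taking $\hat z=\pm X/|X|$ when $X\neq0$ gives $|X|\le Cb(x)$. Taking $\hat z=-\hat x$ gives $|k(x,y)-\nu(x)\cdot\hat x|\le Cb(x)$ for all $y$. It remains to bound $|\nu(x)-\hat x|$. If $\nu(x)\cdot\hat x\ge0$, it is at most $\sqrt2|X|$. Otherwise $\overline k(x)\le Cb(x)$, while $\overline k(x)\ge1/2$ because $\om\subset B_2$. In that case $b(x)\ge c$, and the bound is trivial.
\end{proof}

We now set up the contradiction argument. For $\al>0$ define
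\[
\ell_\al=\inf\big\{E(u)+\al\|au\|_r^2:\ \om\text{ bounded and smooth},\ u\in H^1(\om),\ \|u\|_q=1\big\}.
\]
This is nondecreasing in $\al$, and the unit ball shows that $\ell_\al\le1/S$. Since points have zero capacity, it suffices to consider nonnegative Lipschitz functions vanishing near some boundary point. After an inversion centered at that point, $\Sigma$ is unbounded, so $|h|\le\kappa\le a$. In these coordinates
\begin{equation}\label{eq:inverted}
\|\kappa u\|_r\le\|au\|_r,\qquad\|\nabla u\|^2\le E(u)+\tfrac{n-2}2\|au\|_r .
\end{equation}
Together with \eqref{eq:rough}, this shows that $\ell_{\al_0}>0$ for some $\al_0=\al_0(n)$. Thus $\ell:=\lim_{\al\to\infty}\ell_\al\in(0,1/S]$.

Suppose that Theorem \ref{thm:main} is false. Then $\ell_\al<1/S$ for every $\al$. For integers $\al\to\infty$, choose sets $\om_\al$, functions $u_\al$ of the kind just described, and numbers $\delta_\al>\|au_\al\|_r$ such that
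\begin{equation}\label{eq:contra}
\|u_\al\|_q=1,\qquad E(u_\al)+\al\delta_\al^2<\min\{1/S,\ \ell_\al+1/\al\}.
\end{equation}
As $\ell_{\al_0}>0$, we have $(\al-\al_0)\delta_\al^2<1/S$ for $\al>\al_0$. Hence $\delta_\al\to0$, and $\limsup E(u_\al)\le\ell$.

\begin{prop}\label{prop:compact}
After passing to a subsequence and applying M\"obius transformations, there are $t_\al>0$ such that
\begin{equation}\label{eq:thin}
B_1\subset\om_\al\subset B_{1+t_\al},\qquad t_\al+\|(a+t_\al)u_\al\|_r=O(\delta_\al).
\end{equation}
Moreover, $\|\nabla u_\al\|\to0$, $\int_\Sp u_\al\,\theta\ud\theta=0$, and $u_\al$ converges in $L^1(\Sp)$ to a positive constant.
\end{prop}

\begin{proof}
The implied constants may depend on the sequence, but not on $\al$.

\emph{Step 1: reduction to a shell.} Work in the inverted coordinates of \eqref{eq:inverted}. Apply Lemma \ref{lem:scale} and dilate so that $\mu=1$. Since $\|\kappa u_\al\|_r\le\delta_\al$, some point of $Z$ has $\kappa\le C\delta_\al$. Move it to the origin, with normal $-e_n$. For $\rho=1/(C\delta_\al)$,
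\[
B_\rho(\rho e_n)\subset\om_\al\subset\R^n\setminus\overline{B_\rho(-\rho e_n)} .
\]
The inversion in the unit sphere centered at $-e_n$ maps these two comparison sets into balls whose radii are $\frac12+O(\delta_\al)$ and whose centers are $O(\delta_\al)$ apart; the image of the first set is the whole smaller ball. The conformal factor is comparable to $1$ on $Z$. After a further similarity we get the inclusions in \eqref{eq:thin} with $t_\al=C\delta_\al$, and
\begin{equation}\label{eq:nonzero}
\int_{\Sigma_\al}\min\{u_\al,1\}^q\ud s\ge c .
\end{equation}
The composite M\"obius map has its pole outside the closure of the original set, so $\om_\al$ is again bounded and smooth.

Let $b=a+t_\al$. On $\{a\le1\}$ we have $\kappa\le C$ by Lemma \ref{lem:shell}, so this set has bounded area by \eqref{eq:hair}. Treating $\{a\le1\}$ and $\{a>1\}$ separately, we get $\|u_\al\|_r\le C$, and \eqref{eq:thin} follows. By Lemma \ref{lem:shell} and H\"older's inequality,
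\begin{equation}\label{eq:Eapprox}
E(w)=\|\nabla w\|^2+\tfrac{n-2}2\|w\|_2^2+O(\delta_\al)\qquad\text{whenever }0\le w\le u_\al .
\end{equation}
Hence $\|\nabla u_\al\|$ is bounded, and so is $\|u_\al\|_{L^{2^*}(\om_\al)}$ by \eqref{eq:mazya}. We may assume that $u_\al\rightharpoonup\bar u$ in $H^1(B_1)$.

\emph{Step 2: subcritical boundary integrals.} Let $G$ be locally Lipschitz on $[0,\infty)$, with $G(z)=O(z^2)$ as $z\to0$ and $|G'(z)|\le C_G(1+z^{q-2})$. We claim that
\begin{equation}\label{eq:Gconv}
\int_{\Sigma_\al}G(u_\al)\ud s\to\int_\Sp G(\bar u)\ud\theta .
\end{equation}
The divergence theorem gives
\[
\int_{\Sigma_\al}G(u_\al)\frac{x\cdot\nu}{|x|^n}\ud s=\int_\Sp G(u_\al)\ud\theta+\int_{\om_\al\setminus B_1}G'(u_\al)\frac{x\cdot\nabla u_\al}{|x|^n}\ud x .
\]
The first term on the right converges by the compactness of the trace in $L^{q-1}(\Sp)$. The second tends to zero, since $2(q-2)<2^*$ and the volume of $\om_\al\setminus B_1$ tends to zero. Finally, $|1-|x|^{-n}x\cdot\nu|\le C\min\{1,b\}$, and $|G(z)|\le\eta z^q+C_\eta z^2$ for every $\eta>0$. So dropping the factor $|x|^{-n}x\cdot\nu$ on the left costs at most $C\eta+C_\eta\|bu_\al\|_r$. This proves \eqref{eq:Gconv}. In particular, \eqref{eq:nonzero} gives $m:=\int_\Sp\bar u^q>0$.

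\emph{Step 3: the limit is an extremal.} Fix $j>0$, and let $u_\al'=\min\{u_\al,j\}$ and $u_\al''=(u_\al-j)_+$. By \eqref{eq:Eapprox},
\[
E(u_\al)\ge E(u_\al')+E(u_\al'')-o(1).
\]
By \eqref{eq:Gconv} and weak lower semicontinuity, $\liminf E(u'_\al)\ge E_{B_1}(\min\{\bar u,j\})$, where $E_{B_1}$ is the energy on the ball. Since $\|au_\al''\|_r\to0$, the definition of $\ell$ gives $E(u_\al'')\ge\ell\|u_\al''\|_q^2-o(1)$. Applying \eqref{eq:Gconv} to $G_j(z)=z^q-(z-j)_+^q$, we get $\|u''_\al\|_q^q\to1-\int_\Sp G_j(\bar u)$. Letting $\al\to\infty$ and then $j\to\infty$, we find that $m\le1$ and
\[
\ell\ge E_{B_1}(\bar u)+\ell(1-m)^{2/q}\ge S^{-1}m^{2/q}+\ell(1-m)^{2/q}.
\]
As $0<\ell\le1/S$, $m>0$ and $q>2$, this forces $m=1$ and $E_{B_1}(\bar u)=\ell=1/S$.

By the equality case of \eqref{eq:ball}, a fixed M\"obius transformation of $B_1$ makes $\bar u$ a positive constant. Apply it to the whole sequence. Then \eqref{eq:thin}, \eqref{eq:Eapprox} and \eqref{eq:Gconv} persist, with $t_\al$ multiplied by a constant. From \eqref{eq:Gconv} with $G(z)=\min\{z,j\}^2$ we get $\liminf\|u_\al\|_2^2\ge\int_\Sp\bar u^2$. Therefore
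\[
\limsup\|\nabla u_\al\|^2\le\frac1S-\frac{n-2}2\int_\Sp\bar u^2=0 .
\]

\emph{Step 4: balancing.} Let $P_\al$ be the harmonic function in $B_1$ equal to $u_\al$ on $\Sp$. It converges to $\bar u$ locally uniformly. So $(1-|z|^2)^{(n-2)/2}P_\al(z)$ has a local maximum at a point $z_\al\to0$. Under M\"obius transformations of $B_1$, this function changes only by composition. Choose such transformations that send $z_\al$ to $0$ and converge to the identity. They preserve all the properties above. Afterwards $\nabla P_\al(0)=0$, which means that $\int_\Sp u_\al\,\theta\ud\theta=0$.
\end{proof}

\section{Energy estimates and proof of Theorem \ref{thm:main}}

The key estimate is the following.

\begin{prop}\label{prop:energy}
There are $c_1,C_1>0$, depending only on $n$, with the following property. Let $\om$ be a smooth open set with $B_1\subset\om\subset B_{1+t}$, $t>0$, and let $u\ge0$ be Lipschitz on $\overline\om$ with
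\[
\int_\Sp(u-1)\ud\theta=0,\qquad\int_\Sp u\,\theta\ud\theta=0 .
\]
Put $b=a+t$ and $\delta=t+\|bu\|_r$. If $\delta+\|\nabla u\|\le c_1$, then
\[
E(u)-S^{-1}\|u\|_q^2\ge\tfrac14\|\nabla u\|^2-C_1\delta^2 .
\]
\end{prop}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the sequence of Proposition \ref{prop:compact}. For large $\al$, Proposition \ref{prop:energy} applies to $u_\al$ divided by its mean on $\Sp$, and these means have a positive limit. Hence $E(u_\al)\ge1/S-O(\delta_\al^2)$. This contradicts \eqref{eq:contra} for large $\al$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}

Let $\va>0$ be a small constant, to be fixed in terms of $n$ at the end. The constants $C$ do not depend on $\va$. Set
\[
\gamma=\|\nabla u\|+\delta/\va,\qquad\text{so that}\qquad t\le\delta\le\va\gamma .
\]
By choosing $c_1$, we may assume that $\gamma$ is as small as we wish in terms of $\va$.

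For $\theta\in\Sp$, let $x(\theta)$ be the first point at which the ray in direction $\theta$ meets $\Sigma$. Define
\[
R(\theta)=\min_{y\in\Sigma}\big(|y|+|\theta-\hat y|\big),\qquad v(\theta)=u(R(\theta)\theta),\qquad V=R^{(n-2)/2}v .
\]
The function $R$ is $1$-Lipschitz, and $1\le R(\theta)\le|x(\theta)|\le1+t$. So $\{\rho\theta:0\le\rho<R(\theta)\}$ lies between $B_1$ and $\om$, and it is bi-Lipschitz to $B_1$ with uniform constants. The Poincar\'e and trace inequalities on this set give
\begin{equation}\label{eq:Vq}
\|v-1\|_{L^q(\Sp)}+\|V-1\|_{L^q(\Sp)}\le C\gamma .
\end{equation}
The trace of $u-1$ on $\Sp$ contains only spherical harmonics of degree at least two, so $\int_\Sp(u-1)^2\le\frac12\|\nabla u\|^2$. Integration along rays gives $\int_\Sp(v-u)^2\le t\|\nabla u\|^2$. Hence
\begin{equation}\label{eq:gap}
\int_\Sp(V-1)^2\ud\theta\le\tfrac12\|\nabla u\|^2+C\va\gamma^2 .
\end{equation}

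To describe the shape of $\Sigma$, we use
\begin{gather*}
X(x)=\nu(x)-(\nu(x)\cdot\hat x)\hat x,\qquad\tau=|X|,\\
\osc(s)=\sup\big\{\big||x|-|y|\big|:\ x,y\in\Sigma,\ |\hat x-\hat y|\le s\big\}.
\end{gather*}
Note that $\tau\le Cb$ by Lemma \ref{lem:shell}, and that $\osc(s)\le t$.

\begin{lem}\label{lem:tilt}
Let $x,y\in\Sigma$, $d=|y|-|x|$ and $e=|\hat x-\hat y|$.
\begin{itemize}
\item[(i)] If $0<s\le1$ and $\osc(s)\le s$, then $\tau(x)\le C\big(\osc(s)/s+s\,b(x)\big)$.
\item[(ii)] If $\tau(x)\le1/2$ and $t+b(x)|d|\le c$, with $c$ a small dimensional constant, then $|d|\le C\big(\tau(x)e+b(x)e^2\big)$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $y\neq x$. Write $y-x=d\hat x+|y|(\hat y-\hat x)$, and note that $|x-y|^2=d^2+|x||y|e^2$. With $\nu=\nu(x)$ and $k=k(x,y)$, the definition of $k$ becomes
\[
d\,\nu\cdot\hat x+|y|\,X(x)\cdot\hat y=\tfrac12|y|e^2\big(\nu\cdot\hat x-k|x|\big)-\tfrac12kd^2 .
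\]
By Lemma \ref{lem:shell},
\[
\big|d\,\nu\cdot\hat x+|y|\,X(x)\cdot\hat y\big|\le Cb(x)(e^2+d^2)+d^2 .
\]
For (i), choose $y$ with $e=s$ and $X(x)\cdot\hat y\ge\tau(x)s/2$; then $|d|\le\osc(s)\le s$. For (ii), use $|\nu\cdot\hat x|\ge1/2$, $|X(x)\cdot\hat y|\le\tau(x)e$ and $|d|\le t$, and absorb the terms containing $d^2$.
\end{proof}

Let $A=\{\theta\in\Sp:u(x(\theta))<1/2\}$. The next lemma says that $\Sigma$ is flat down to a scale $s_*$ determined by $\gamma$. Its proof is given in Subsection \ref{sub:flat}.

\begin{lem}\label{lem:flat}
There is $L=L(n)\ge1$ such that, with $s_*=(L\gamma^2)^{1/(n-2)}$,
\[
\osc(s)\le C\delta s^{2-n/2}\quad\text{for }s_*\le s\le1,\qquad|A|\le C\gamma^q .
\]
\end{lem}

Set $\lda=\va/s_*$, which we may assume to be at least $1$. From $\delta\le\va\gamma$ and the definition of $s_*$,
\begin{equation}\label{eq:param}
\delta s_*^{1-n/2}\le\va,\qquad(\delta/\lda)^r\le(\gamma s_*)^r\le C\gamma^q,\qquad\lda\gamma^q\le\va\gamma^2 .
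\end{equation}
In particular, $\osc(s)\le C\va s$ for all $s\ge s_*$. Define
\[
\Gamma=\{x\in\Sigma:b(x)\le\lda\},\qquad F=\{x\in\Gamma:u(x)\ge1/2\},\qquad D=\{\hat x:x\in F\}.
\]

\medskip\noindent\emph{Step 1: $\Gamma$ lies on the graph of $R$.} We claim that
\begin{equation}\label{eq:tau}
\tau\le C\va\,(b/\lda)^{r-1}\qquad\text{on }\Gamma .
\end{equation}
Let $x\in\Gamma$ and $s=s_*(\lda/b(x))^{2/n}\ge s_*$. Since $r-1=1-2/n$, we have $sb(x)=\va(b(x)/\lda)^{r-1}$. If $s>1$, then \eqref{eq:tau} follows from $\tau\le Cb$. If $s\le1$, then
\[
\osc(s)/s\le C\va(s/s_*)^{1-n/2}=C\va(b(x)/\lda)^{r-1},
\]
and \eqref{eq:tau} follows from Lemma \ref{lem:tilt}(i).

Next,
\begin{equation}\label{eq:cone}
\big||x|-|y|\big|\le C\va|\hat x-\hat y|\qquad\text{for all }x\in\Gamma,\ y\in\Sigma .
\end{equation}
For $|\hat x-\hat y|\ge s_*$, this is the bound on $\osc$. Otherwise $b(x)\big||x|-|y|\big|\le\lda\osc(s_*)\le\va$, and we apply Lemma \ref{lem:tilt}(ii) and \eqref{eq:tau}.

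For small $\va$, \eqref{eq:cone} shows that every $x\in\Gamma$ is the only point of $\Sigma$ on its ray, and that $|x|=R(\hat x)$. So on $\Gamma$, with $\theta=\hat x$,
\begin{equation}\label{eq:area}
u(x)=v(\theta),\qquad\nu\cdot\theta=\sqrt{1-\tau^2},\qquad\ud s=\frac{R^{n-1}}{\nu\cdot\theta}\ud\theta .
\end{equation}
We identify functions on $F$ with functions on $D$. Since $\int_Fb^r\le C\delta^r$ and $\tau\le Cb$, \eqref{eq:tau} and \eqref{eq:param} give
\begin{equation}\label{eq:btau}
\int_D(b\tau+\tau^2)\ud\theta\le C\va\lda(\delta/\lda)^r\le C\va\gamma^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the complement of $F$ is negligible.} We show that
\begin{equation}\label{eq:bad}
|\Sp\setminus D|+\int_{\Sigma\setminus F}u^q\ud s\le C\gamma^q .
\end{equation}
If $\theta\notin D\cup A$, then $bu\ge\lda/2$ at $x(\theta)$. Radial projection from $\Sigma$ to $\Sp$ does not increase area, so $|\Sp\setminus D|\le|A|+C(\delta/\lda)^r\le C\gamma^q$. On $\Gamma\setminus F$ we have $u<1/2$, and this set projects into $\Sp\setminus D$. By \eqref{eq:area}, it contributes at most $C\gamma^q$ to the integral.

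On $\Sigma\setminus\Gamma$ we use $u^q\le Cu^r+C(u-2)_+^q$. The first term contributes at most $C(\delta/\lda)^r\le C\gamma^q$. For the second, recall that $\kappa\le1+Cb$ everywhere and that $b>1$ off $\Gamma$. By \eqref{eq:rough}, \eqref{eq:area} and \eqref{eq:Vq},
\[
\|(u-2)_+\|_q\le C\big(\|\nabla u\|+\|bu\|_r+\|(u-2)_+\|_{L^r(\Gamma)}\big)\le C\gamma .
\]
This proves \eqref{eq:bad}.

\medskip\noindent\emph{Step 3: cancellation of the mean curvature.} We show that
\begin{equation}\label{eq:cancel}
\Big|\int_D(Rh-1)\ud\theta\Big|\le C\va\gamma^2 .
\end{equation}
Near each point of $F$, the hypersurface $\Sigma$ is a smooth radial graph. Extend $\nu$ to be constant along rays, and regard $X$ locally as a tangent field on $\Sp$. Computing $(n-1)h=\dv\nu$ gives
\begin{equation}\label{eq:hformula}
(n-1)|x|h=(n-1)\,\nu\cdot\theta+\dv_\Sp X .
\end{equation}
On $F$ we have $\kappa\le C\lda$. By \eqref{eq:normal} and \eqref{eq:cone}, $X|_D$ is $C\lda$-Lipschitz. Extend it to a $C\lda$-Lipschitz map from $\Sp$ into the closed unit ball, and take the tangential part. We obtain a $C\lda$-Lipschitz tangent field $\tilde X$ on $\Sp$ with $\tilde X=X$ on $D$. At almost every point of $D$, its derivative agrees with that of the local field in \eqref{eq:hformula}. Since $\int_\Sp\dv_\Sp\tilde X=0$,
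\[
\Big|\int_D\dv_\Sp X\ud\theta\Big|\le C\lda|\Sp\setminus D|\le C\va\gamma^2
\]
by \eqref{eq:bad} and \eqref{eq:param}. As $0\le1-\nu\cdot\theta\le\tau^2$, \eqref{eq:cancel} now follows from \eqref{eq:hformula} and \eqref{eq:btau}.

\medskip\noindent\emph{Step 4: conclusion.} We may assume that $\gamma^q\le\va\gamma^2$. By \eqref{eq:area}, \eqref{eq:bad}, \eqref{eq:btau} and \eqref{eq:Vq},
\begin{equation}\label{eq:upper}
\int_\Sigma u^q\ud s\le\int_D(1+C\tau^2)V^q\ud\theta+C\gamma^q\le\int_\Sp V^q\ud\theta+C\va\gamma^2 .
\end{equation}
We turn to the mean curvature term. Since $h\ge1-Cb$, H\"older's inequality and \eqref{eq:bad} give
\[
\int_{\Sigma\setminus F}hu^2\ud s\ge-C\delta\gamma\ge-C\va\gamma^2 .
\]
With $W=V^2/(\nu\cdot\theta)$ on $D$,
\[
\int_Fhu^2\ud s=\int_DW\ud\theta+\int_D(Rh-1)\ud\theta+\int_D(Rh-1)(W-1)\ud\theta .
\]
The first integral is at least $\int_\Sp V^2-C\gamma^q$, by \eqref{eq:Vq}, \eqref{eq:bad} and H\"older's inequality. The second is controlled by \eqref{eq:cancel}. In the third, $|Rh-1|\le Cb$, and $|W-1|\le Cu|V-1|+C\tau^2$ because $u\ge1/2$ on $F$. So it is bounded in absolute value by $C\delta\gamma+C\int_Db\tau\le C\va\gamma^2$. Altogether,
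\begin{equation}\label{eq:lower}
E(u)\ge\|\nabla u\|^2+\frac{n-2}2\int_\Sp V^2\ud\theta-C\va\gamma^2 .
\end{equation}

The map $V\mapsto\|V\|^2_{L^q(\Sp)}$ is $C^2$ near $V=1$. Put $w=V-1$. Taylor's formula and the identity $\frac{n-2}{2}(q-2)=1$ give
\[
S^{-1}\|V\|^2_{L^q(\Sp)}=\frac{n-2}2\int_\Sp V^2+\int_\Sp w^2-\frac1{\omega_n}\Big(\int_\Sp w\Big)^2+o\big(\|w\|^2_{L^q(\Sp)}\big).
\]
Combining this with \eqref{eq:Vq}, \eqref{eq:gap}, \eqref{eq:upper} and \eqref{eq:lower}, we obtain for small $\gamma$
\[
E(u)-S^{-1}\|u\|_q^2\ge\tfrac12\|\nabla u\|^2-C\va\gamma^2\ge\big(\tfrac12-2C\va\big)\|\nabla u\|^2-2C\va^{-1}\delta^2 .
\]
Fixing $\va$ small completes the proof of Proposition \ref{prop:energy}. \qed

\subsection{Proof of Lemma \ref{lem:flat}}\label{sub:flat}

Suppose that $s\in[s_*,1]$ and
\begin{equation}\label{eq:hyp}
\osc(s')\le s'\qquad\text{for all }s'\ge s .
\end{equation}
For $\theta\in\Sp$ and $y\in\Sigma$, we then have $|x(\theta)|-|y|-|\theta-\hat y|\le s$, as one sees by considering separately $|\theta-\hat y|\ge s$ and $|\theta-\hat y|<s$. Thus $|x(\theta)|-R(\theta)\le s$, and integration along rays gives
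\[
\int_\Sp|u(x(\theta))-v(\theta)|^2\ud\theta\le s\gamma^2 .
\]
On $A$, either $|v-1|>1/4$ or $|u(x(\theta))-v(\theta)|>1/4$. By \eqref{eq:Vq} and $\gamma^{q-2}\le s_*\le s$,
\begin{equation}\label{eq:A}
|A|\le C(\gamma^q+s\gamma^2)\le C_2s\gamma^2\le C_2s^{n-1}/L,
\end{equation}
where $C_2$ does not depend on $L$. Fix $L$ so large that $A$ fills at most half of any spherical cap of radius $s'\in[s/2,s]$. Since $\int_{\Sp\setminus A}b(x(\theta))^r\ud\theta\le C\delta^r$ and $(n-1)/r=n/2$, every such cap contains the direction $\hat x$ of a point $x\in\Sigma$ with
\begin{equation}\label{eq:goodpoint}
b(x)\le C\delta\,(s')^{-n/2}.
\end{equation}

Note that $\delta s_*^{1-n/2}\le\delta/\gamma\le\va$. So once the asserted bound on $\osc$ is known, \eqref{eq:hyp} holds with $s=s_*$, and \eqref{eq:A} gives $|A|\le C\gamma^q$. For $n\ge4$ the bound on $\osc$ is immediate from $\osc\le\delta$.

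For $n=3$ we iterate on scales. Let $\beta\ge2$ and $C_3\ge\sqrt\beta$ be constants to be chosen, and consider the statement
\[
(H_s)\qquad\osc(s')\le C_3\delta\sqrt{s'}\quad\text{for all }s'\ge s .
\]
It holds for $s=1/\beta$. Assume $(H_s)$ for some $s\in[s_*,1/\beta]$. Since $\delta/\sqrt{s_*}\le\va$, condition \eqref{eq:hyp} holds when $C_3\va\le1$.

Let $s'\in[s/2,s]$, and let $y_1,y_2\in\Sigma$ satisfy $|\hat y_1-\hat y_2|\le s'$. Choose $x$ as in \eqref{eq:goodpoint} with $|\hat x-\hat y_1|\le s'$. Lemma \ref{lem:tilt}(i), applied at the scale $\beta s'\in[s,1]$, gives
\[
\tau(x)\le C\big(C_3\beta^{-1/2}+\beta\big)\delta/\sqrt{s'} .
\]
Also $\big||y_i|-|x|\big|\le\osc(2s')\le2s'$ and $b(x)s'\le C\va$. For small $\va$, Lemma \ref{lem:tilt}(ii) therefore applies to the pairs $(x,y_1)$ and $(x,y_2)$. It yields
\[
\osc(s')\le C_4\big(C_3\beta^{-1/2}+\beta\big)\delta\sqrt{s'},
\]
where $C_4\ge1$ is independent of $\beta$ and $C_3$. With $\beta=4C_4^2$ and $C_3=2C_4\beta$, we obtain $(H_{s/2})$. By induction, $(H_{s_*})$ holds. \qed

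\section{Proof of Theorem \ref{thm:riem}}

By scaling we may take $K=1$. Norms now refer to $g$. Under \eqref{eq:geom} there is $\rho_0=\rho_0(n)\in(0,1/4)$ such that in normal coordinates centered at any point,
\begin{equation}\label{eq:coords}
|g_{ij}-\delta_{ij}|\le C|x|^2,\qquad|\pa g_{ij}|\le C|x|,\qquad\tfrac12(\delta_{ij})\le(g_{ij})\le2(\delta_{ij})\qquad\text{for }|x|<\rho_0;
\end{equation}
see \cite[Chapter 1]{H}. Let $0<\va<\rho_0/16$ and $p\in N$. Denote by $\mathcal H$ the space of functions in $H^1(M)$ that vanish outside $B_\va(p)$.

\medskip\noindent\emph{Step 1: transferring \eqref{eq:main}.} Use normal coordinates centered at any point of $\overline{B_\va(p)}$, so that functions in $\mathcal H$ vanish for $|x|>2\va$. Choose a bounded smooth open set $\om\subset\R^n$ which agrees with the interior of $M$ in $\{|x|<\rho_0/4\}$.

Let $x,y\in\Sigma$ with $|x|\le2\va$. If $|y|\ge\rho_0/4$, then $|k(x,y)|\le C$. Otherwise the geodesic equation gives $y-x=\exp_x^{-1}y+O(|x-y|^2)$. The unit conormals of $\Sigma$ for the two metrics are proportional, with ratio comparable to $1$. Hence $\kappa(x)\le C\kappa_g(x)$. By \eqref{eq:coords}, also
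\[
|h_g-h|\le C(|x|+|x|^2\kappa)\le C|x|\kappa_g .
\]
Apply Theorem \ref{thm:main} in $\om$ and use $\int_{\pa M}|x|\kappa_gw^2\le\|\kappa_gw\|_r\,\||x|w\|_q$. For $w\in\mathcal H$ we get
\begin{equation}\label{eq:transfer}
S^{-1}\|w\|_q^2\le E_g(w)+C\Big(\|\kappa_gw\|_r^2+\int_M|x|^2|\nabla w|^2+\||x|w\|_q^2\Big).
\end{equation}
Since $|x|\le2\va$ and $|h_g|\le\kappa_g$, it follows that
\begin{equation}\label{eq:almost}
(S^{-1}-C\va)\|w\|_q^2\le\|\nabla w\|^2+C\va^{-1}\|\kappa_gw\|_r^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the local inequality.} Put $\delta(w)^2=\|\kappa_gw\|_r^2+\|w\|^2_{L^2(M)}$. We claim that for suitable $\va(n)$ and $\al(n)\ge1$,
\begin{equation}\label{eq:local}
S^{-1}\|w\|_q^2\le I_\al(w):=E_g(w)+\al\,\delta(w)^2\qquad\forall\,w\in\mathcal H .
\end{equation}
Suppose instead that $\ell:=\inf\{I_\al(w):w\in\mathcal H,\ \|w\|_q=1\}<1/S$. A minimizing sequence is bounded in $H^1(M)$. Let $u$ be a weak limit and $m=\|u\|_q^q$. The Brezis--Lieb lemma \cite{BL} and the inequality $\|w\|_q^2\le S\|\nabla w\|^2+A\|w\|_2^2$ of \cite{LZ} give $\ell\ge\ell m^{2/q}+S^{-1}(1-m)^{2/q}$. Hence $m=1$, and $u$ is a minimizer. We may take $u\ge0$.

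Write $\delta=\delta(u)$. From $\|\nabla u\|^2+\delta^2\le S^{-1}+\frac{n-2}2\delta$, we get $\|\nabla u\|+\delta\le C$. Apply Lemma \ref{lem:scale} in a chart as in Step 1. It gives $\mu>0$ and a set $Z\subset\pa M\cap\overline{B_\va(p)}$ such that
\[
\operatorname{diam}Z\le C\mu,\qquad\int_Zu^q\ud s_g\ge c_0,\qquad\mu\le C\|u\|_r\le C\delta .
\]
Here $c_0\in(0,1)$ depends only on $n$, and the last inequality uses $\kappa_g\ge1$.

Center the coordinates at a point of $Z$, and put $w=|x|u$. Varying $u$ in the direction $|x|^2u$, and discarding the nonnegative terms containing $\al$, we obtain
\[
\int_M\nabla u\cdot\nabla(|x|^2u)+\frac{n-2}2\int_{\pa M}h_gw^2\le S^{-1}\int_{\pa M}u^{q-2}w^2 .
\]
The first integral equals $\|\nabla w\|^2-\|u\|_{L^2(M)}^2$. We have $\|\kappa_gw\|_r\le2\va\delta$. Splitting the last integral over $Z$ and its complement, we get
\[
\|\nabla w\|^2\le\delta^2+C\va\delta\|w\|_q+C\mu^2+S^{-1}(1-c_0)^{1-2/q}\|w\|_q^2 .
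\]
Combine this with \eqref{eq:almost}, and fix $\va$ small in terms of $c_0$. Then $\|w\|_q+\|\nabla w\|\le C\delta$, and hence $\int_M|x|^2|\nabla u|^2\le C\delta^2$. Now \eqref{eq:transfer}, applied to $u$, gives $S^{-1}\le E_g(u)+C\delta^2$. For $\al\ge C$, this contradicts $\ell<1/S$. Thus \eqref{eq:local} holds.

\medskip\noindent\emph{Step 3: the global inequalities.} By \eqref{eq:geom}, there are Lipschitz functions $\eta_i\ge0$, supported in balls of radius $\va$, with $\sum\eta_i^2=1$ and $\sum|\nabla\eta_i|^2\le C$. Since $r<2<q$, Minkowski's inequality and its reverse form give
\[
\|u\|_q^2\le\sum\|\eta_iu\|_q^2,\qquad\sum\|\kappa_g\eta_iu\|_r^2\le\|\kappa_gu\|_r^2 .
\]
Also $\sum E_g(\eta_iu)\le E_g(u)+C\|u\|^2_{L^2(M)}$. Summing \eqref{eq:local} over $w=\eta_iu$ proves the first assertion of the theorem.

Finally, any compact $(M,g)$ is a domain in a closed manifold satisfying \eqref{eq:geom} for some $K$, and $\kappa_g$ is bounded. To prove \eqref{eq:JXM}, we may assume that $M$ is connected and that $u$ is harmonic with smooth boundary values. Solve $-\Delta_g\phi=u$ with $\phi=0$ on $\pa M$. With constants depending on $(M,g)$,
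\[
\|u\|^2_{L^2(M)}=-\int_{\pa M}u\,\pa_\nu\phi\ud s_g\le C\|u\|_r\|\phi\|_{H^2(M)}\le C\|u\|_r\|u\|_{L^2(M)} .
\]
So $\|u\|_{L^2(M)}\le C\|u\|_r$, and \eqref{eq:JXM} follows from the first assertion. \qed

\end{document}
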